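\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\CIb}{\mathcal C_b^\infty}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Dyson-Taylor error estimate]{Approximate Green's functions of
parabolic equations: a short proof of the Dyson-Taylor error estimate}
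\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantinescu, Costanzino,
Mazzucato, and Nistor on the short-time approximation of the Green's
function of a uniformly parabolic operator $\pa_t-L$ on $\RR^N$. The
proof covers all orders of approximation, all admissible dilation centers
$z=z(x,y)$, and the same exponentially weighted Sobolev spaces
$W^{m,p}_a$ as the original. We show that the Dyson-Taylor approximation
is a Taylor polynomial at $z$ of one classical parametrix, which does not
depend on $z$. The error estimate then follows from Taylor's formula,
Green's identity, and the inequalities of Young and Gronwall. No
regularity estimate for $e^{tL}$ is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

We give a short and elementary proof of the main theorem of \cite{CCMN},
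which bounds the error in an explicit approximation of the Green's
function of a parabolic equation. The equation is governed by an operator
\begin{equation}\label{eq.L}
  L=\sum_{i,j=1}^N a_{ij}(x)\pa_i\pa_j+\sum_{j=1}^N b_j(x)\pa_j+c(x)
  =:\sum_{|\beta|\le2}c_\beta(x)\pa^\beta
\end{equation}
on $\RR^N$. Its coefficients are real and lie in $\CIb$, the space of
smooth functions that are bounded together with all their derivatives.
The matrix $A(x):=[a_{ij}(x)]$ is symmetric, and
$\xi^TA(x)\xi\ge\gamma|\xi|^2$ for some $\gamma>0$ and all $x,\xi$. As in
\cite{CCMN}, we write $L\in\LL_\gamma$ for these assumptions, and we
denote by $e^{tL}$ the solution operator of the problem
\begin{equation}\label{eq.IVP}
  \pa_tu=Lu \quad\text{for } t>0,\qquad u(0)=f .
\end{equation}

The kernel of $e^{tL}$ is rarely explicit, and there is a long tradition
of approximating it for small $t$. Levi's parametrix method \cite{Levi}
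starts from the Gaussian obtained by freezing the leading coefficients at
a point $z$, which at time one is
\begin{equation}\label{eq.G}
  G(z;w):=(4\pi)^{-N/2}\det(A(z))^{-1/2}\,e^{-w^TA(z)^{-1}w/4}.
\end{equation}
Corrections of all orders can be constructed geometrically \cite{BGV,MP}
or by a recursion for symbols \cite{Greiner}, \cite[Chapter 7, Section
13]{Taylor}. The {\em Dyson-Taylor commutator method} of \cite{CCMN}
obtains them from a dilation about $z$ and a Dyson series, and it allows
$z$ to depend on both variables of the kernel. Cheng, Mazzucato, and
Nistor \cite{CMN} extended the method to time-dependent coefficients,
using analytic semigroups to control the Dyson series. Lorig, Pagliarani,
and Pascucci \cite{LPP} studied a closely related expansion under finite
regularity assumptions. They proved pointwise error bounds for the center
$z=x$, starting from upper bounds for the exact fundamental solution.

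To state the theorem, let $\jap{x}:=(1+|x|^2)^{1/2}$ and
$W^{m,p}_a:=e^{-a\jap{x}}W^{m,p}(\RR^N)$, with norm
$\|e^{a\jap{x}}f\|_{W^{m,p}}$. For noninteger $m$, $W^{m,p}$ is the
Bessel potential space. We put $L^p_a:=W^{0,p}_a$ and
$\ZZ_+:=\{0,1,2,\ldots\}$. A smooth map $z:\RR^{2N}\to\RR^N$ is {\em
admissible} if $z(x,x)=x$ and its derivatives of positive order are
bounded. The polynomials $\fP^\ell$ produced by the method are defined in
Subsection \ref{sec.GA}. Throughout the paper, $s:=t^{1/2}$.

\begin{theorem}[{\cite[Theorem 1.1]{CCMN}}]\label{thm.main}
Let $L\in\LL_\gamma$ and $\mu\in\ZZ_+$, and let $z=z(x,y)$ be admissible.
Let $\cG^{[\mu,z]}_t$ be the operator with kernel
\begin{equation}\label{eq.Gmu}
  \cG^{[\mu,z]}_t(x,y):=\sum_{\ell=0}^\mu s^{\ell-N}\,
  \fP^\ell\Big(z,z+\frac{x-z}{s},z+\frac{y-z}{s}\Big)\,
  G\Big(z;\frac{x-y}{s}\Big),
\end{equation}
and write $e^{tL}=\cG^{[\mu,z]}_t+t^{(\mu+1)/2}\cE^{[\mu,z]}_t$. For all
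$a\in\RR$, $m\ge0$, $1<p<\infty$, $k\in\ZZ_+$, and $0<T<\infty$, there is
a constant $C$ such that
\begin{equation}\label{eq.main}
  \|\cE^{[\mu,z]}_tf\|_{W^{m+k,p}_a}\le Ct^{-k/2}\|f\|_{W^{m,p}_a},
  \qquad 0<t\le T,\quad f\in W^{m,p}_a .
\end{equation}
\end{theorem}

Our proof rests on one identity. The classical recursion for symbols
gives a parametrix
\begin{equation}\label{eq.P}
  P_t(x,y)=\sum_{j=0}^n s^{j-N}\psi_j\Big(y,\frac{x-y}{s}\Big),
\end{equation}
in which no center $z$ appears. We prove in Theorem \ref{thm.rep} that
\begin{equation}\label{eq.key}
  \cG^{[\mu,z]}_t(x,y)=\sum_{j+|\nu|\le\mu}s^{j-N}\,
  \frac{(y-z)^\nu}{\nu!}\,(\pa^\nu\psi_j)\Big(z,\frac{x-y}{s}\Big),
\end{equation}
where $\pa^\nu$ acts on the first argument of $\psi_j$. In other words,
the Dyson-Taylor kernel is obtained from $P_t$ by replacing each
$\psi_j(\,\cdot\,,w)$ with its Taylor polynomial of degree $\mu-j$ at
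$z$. Hence $P_t-\cG_t^{[\mu,z]}$ is an explicit Taylor remainder, and the
center plays no part in comparing $P_t$ with $e^{tL}$. For that
comparison we use the adjoint equation, so that all derivatives fall on
explicit kernels.

This removes the main technical steps of \cite{CCMN}: the smoothing
estimates for $e^{tL}$, the analysis of the remainder of the Dyson series
and of its derivatives in $z$, the Baker-Campbell-Hausdorff formula, and
the $L^p$ theory of pseudodifferential operators. We use no result of
\cite{CCMN}, no bound on the exact Green's function, and no elliptic
regularity. About $e^{tL}f$ we use only that it solves \eqref{eq.IVP}.

Several ingredients are borrowed. The symbol recursion is that of
\cite{Greiner,Taylor}, applied to the adjoint of $L$. Building a
parametrix of higher order than needed and then discarding terms is a
standard device \cite[Chapter 2]{BGV}, also used in \cite{CCMN}.
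Describing kernels in the variable $(x-y)/\sqrt t$ is the starting point
of the heat calculus \cite[Chapter 7]{Melrose}. The use of admissibility
to control $z$ in that variable comes from \cite{CCMN}, and the
description of Dyson terms by nested Cauchy problems appears in
\cite{LPP}. Our contribution is formula \eqref{eq.key} and the proof that
results from it. We have not seen this formula elsewhere. The nearest
statement we know is the remark in \cite{CCMN} that, for $z=x$, the first
few terms were checked to agree with the classical ones.

The paper is organized as follows. Section \ref{sec.prelim} contains the
one operator bound that we need. In Section \ref{sec.dil} we construct
$P_t$ and prove \eqref{eq.key}. In Section \ref{sec.EE} we compare $P_t$
with $\cG^{[\mu,z]}_t$ and with $e^{tL}$, which proves the theorem.

\subsection{The approximate Green function}\label{sec.GA}

We recall the definitions of \cite{CCMN}. Fix a point $z\in\RR^N$. For
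$\theta\in\RR$, put $g^{\theta,z}(x):=g(z+\theta(x-z))$ and
\begin{equation*}
  L^{\theta,z}:=\sum_{|\beta|\le2}\theta^{2-|\beta|}
  c_\beta^{\theta,z}\,\pa^\beta,\qquad
  L^z_j:=\frac1{j!}\,\pa_\theta^jL^{\theta,z}\Big|_{\theta=0}.
\end{equation*}
Then $L^{1,z}=L$, each $L^z_j$ has polynomial coefficients, and
$L^z_0=\sum a_{ij}(z)\pa_i\pa_j$. The operator $e^{tL^z_0}$ is the
Fourier multiplier $e^{-t\xi^TA(z)\xi}$. The operators $L^z_j$ and
$e^{tL^z_0}$ act continuously on the Schwartz space $\cS$. On $\cS$ we
set $\Lambda^0_z(t):=e^{tL^z_0}$ and, for $\ell\ge1$,
\begin{equation*}
  \Lambda^\ell_z(t):=\sum_{k=1}^{\ell}\
  \sum_{\substack{\alpha_1+\dots+\alpha_k=\ell\\ \alpha_1,\ldots,\alpha_k\ge1}}
  t^k\int_{\Sigma_k}e^{t\tau_0L^z_0}L^z_{\alpha_1}e^{t\tau_1L^z_0}\cdots
  L^z_{\alpha_k}e^{t\tau_kL^z_0}\,d\tau .
\end{equation*}
Here $\Sigma_k:=\{\tau_j\ge0,\ \tau_0+\dots+\tau_k=1\}$ and
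$d\tau=d\tau_1\cdots d\tau_k$. Grouping the terms by the value of the
last index $\alpha_k$ gives
\begin{equation}\label{eq.Dyson}
  \Lambda^\ell_z(t)=\sum_{j=1}^\ell\int_0^t
  \Lambda^{\ell-j}_z(\tau)\,L^z_j\,e^{(t-\tau)L^z_0}\,d\tau,
  \qquad \ell\ge1 .
\end{equation}
The operator $\Lambda^\ell_z:=\Lambda^\ell_z(1)$ is the coefficient of
$\theta^\ell$ in the formal Dyson series of $e^{L^{\theta,z}}$. The
function $\fP^\ell$ is defined by writing its kernel as
\begin{equation}\label{eq.defP}
  \Lambda^\ell_z(x,y)=\fP^\ell(z,x,y)\,G(z;x-y).
\end{equation}
In \cite{CCMN} this kernel is evaluated by commutator formulas. Its
existence and its form will follow here from Theorem \ref{thm.rep}. The
substitution $z=z(x,y)$ is made only at the end, in \eqref{eq.Gmu}.

\section{Preliminaries}\label{sec.prelim}

We fix $L$, $a$, $p$, and $T$. The letter $C$ denotes constants that do
not depend on $t\in(0,T]$ or on $f$. The derivatives of $\jap{x}$ of
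positive order are bounded. Hence, for $m\in\ZZ_+$, the Leibniz rule
shows that the norm of $W^{m,p}_a$ is equivalent to
$\sum_{|\alpha|\le m}\|\pa^\alpha f\|_{L^p_a}$.

By a {\em solution} of \eqref{eq.IVP} we mean a function
$u\in\cC([0,T],L^p_a)$ with $u(0)=f$ that satisfies the equation in the
sense of distributions. The operator $e^{tL}$ in Theorem \ref{thm.main}
is the strongly continuous semigroup generated by $L$ on $L^p_a$. Thus
$u(t)=e^{tL}f$ is a solution for $f$ in the domain of the generator and,
by density, for every $f\in L^p_a$.

Let $L^*g:=\sum_\beta(-\pa)^\beta(c_\beta g)$ be the formal adjoint of
$L$. A solution satisfies Green's identity
\begin{equation}\label{eq.Green}
  \Big[\int_{\RR^N}\varphi\,u\,dy\Big]_{\tau=0}^{\tau=t'}
  =\int_0^{t'}\!\!\int_{\RR^N}(\pa_\tau\varphi+L^*\varphi)\,u\,dy\,d\tau,
  \qquad t'\le T,
\end{equation}
for every smooth $\varphi$ on $[0,t']\times\RR^N$ that is, together with
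each of its derivatives, $O(e^{-M|y|})$ for all $M$. Indeed, test the
equation against $\varphi$ times cutoffs in $\tau$ and in $y$. The first
cutoff is removed by the continuity of $u$ in $\tau$, and the second by
dominated convergence.

\subsection{Mapping properties}

All the approximate kernels below are built from the following class.

\begin{definition}
We denote by $\cA$ the space of smooth functions $\phi(x,y,w)$ on
$\RR^{3N}$ such that $|\pa^\alpha_{x,y,w}\phi|\le C_{\alpha,M}e^{-M|w|}$
for all $\alpha$ and $M$. For $\phi\in\cA$, we let
\begin{equation*}
  \Op_s(\phi)f(x):=s^{-N}\int_{\RR^N}
  \phi\Big(x,y,\frac{x-y}{s}\Big)f(y)\,dy .
\end{equation*}
\end{definition}

The space $\cA$ is stable under differentiation and under multiplication
by polynomials in $w$ with coefficients in $\CIb(\RR^{2N})$. It contains
$G=G(y;w)$, because $A$ is bounded and the entries of $A^{-1}$ and
$\det(A)^{-1/2}$ lie in $\CIb$.

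\begin{lemma}\label{lem.map}
{\rm (i)} If $\phi\in\cA$ and $m,k\in\ZZ_+$, then
\begin{equation*}
  \|\Op_s(\phi)\|_{W^{m,p}_a\to W^{m+k,p}_a}\le Cs^{-k},
  \qquad 0<s\le T^{1/2}.
\end{equation*}
{\rm (ii)} If $g\in L^p_a$, then $\Op_s(G)g\to g$ in $L^p_a$ as $s\to0$.
\end{lemma}

\begin{proof}
We have $e^{a\jap{x}}\le e^{|a||x-y|}e^{a\jap{y}}$. Taking
$M=1+|a|T^{1/2}$, we obtain
\begin{equation*}
  e^{a\jap{x}}|\Op_s(\phi)f(x)|\le C\int_{\RR^N}
  s^{-N}e^{-|x-y|/s}\,e^{a\jap{y}}|f(y)|\,dy .
\end{equation*}
Young's inequality gives (i) for $m=k=0$. Differentiation under the
integral sign and integration by parts give
\begin{align*}
  \pa_i\Op_s(\phi)&=\Op_s(\pa_{x_i}\phi)+s^{-1}\Op_s(\pa_{w_i}\phi),\\
  \pa_i\Op_s(\phi)&=\Op_s(\pa_{x_i}\phi+\pa_{y_i}\phi)+\Op_s(\phi)\,\pa_i .
\end{align*}
For a derivative of order at most $m+k$, use the second formula at most
$m$ times and the first at most $k$ times. This proves (i).

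By (i), it suffices to prove (ii) for continuous $g$ with compact
support. Since $\int G(x;w)\,dw=1$, the function
\begin{equation*}
  \Op_s(G)g(x)=\int_{\RR^N}G(x-sw;w)\,g(x-sw)\,dw
\end{equation*}
tends to $g(x)$ at each point. It is $O(e^{-M|x|})$ for all $M$,
uniformly in $s\le1$, so dominated convergence applies.
\end{proof}

\section{Local dilations and the parametrix}\label{sec.dil}

In this section we derive one identity for the dilated operators
$L^{\theta,z}$, Equation \eqref{eq.master}, and use it twice. Its value
at $\theta=1$ says that $P_t$ is a parametrix. Its Taylor expansion at
$\theta=0$ identifies the Dyson-Taylor terms.

\subsection{The parametrix}

Let $\ii:=\sqrt{-1}$ and $q(y,\xi):=\xi^TA(y)\xi$. We define
differential operators $M_0,M_1,M_2$ in $y$ by
\begin{equation*}
  \sum_{|\beta|\le2}\theta^{2-|\beta|}(\ii\xi-\theta\pa_y)^\beta(c_\beta g)
  =(M_0+\theta M_1+\theta^2M_2)g .
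\end{equation*}
Thus $M_0=-q$, and $M_j$ has order at most $j$, with coefficients that
are $\CIb$ in $y$ and homogeneous polynomials of degree $2-j$ in $\xi$.
By the chain rule,
\begin{equation}\label{eq.conj}
  (L^{\theta,z})^*\big(e^{-\ii y\cdot\xi}g^{\theta,z}\big)
  =e^{-\ii y\cdot\xi}\big[(M_0+\theta M_1+\theta^2M_2)g\big]^{\theta,z}.
\end{equation}
Here and below the dilation acts on the variable $y$ only.

We set $\sigma_{-2}=\sigma_{-1}:=0$, $\sigma_0:=e^{-tq}$, and
\begin{equation}\label{eq.rec}
  \sigma_j(t,y,\xi):=\int_0^te^{-(t-\tau)q}\,
  (M_1\sigma_{j-1}+M_2\sigma_{j-2})(\tau,y,\xi)\,d\tau,\qquad j\ge1 .
\end{equation}
For $j\in\ZZ$, let $\cH_j$ be the space of finite sums of terms
\begin{equation}\label{eq.term}
  \kappa(y)\,t^k\xi^\beta e^{-tq(y,\xi)},\qquad
  \kappa\in\CIb,\quad k\in\ZZ_+,\quad 2k-|\beta|=j .
\end{equation}
The operators $\pa_y$ and $M_2$ preserve $\cH_j$, and $M_1$ maps $\cH_j$
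to $\cH_{j-1}$. The integration in \eqref{eq.rec} replaces $t^k$ with
$t^{k+1}/(k+1)$, so it maps $\cH_{j-2}$ to $\cH_j$. By induction,
$\sigma_j\in\cH_j$.

If $\sigma\in\cH_j$, then $\sigma(s^2,y,\xi/s)=s^j\sigma(1,y,\xi)$.
Therefore
\begin{equation}\label{eq.scale}
  (2\pi)^{-N}\int_{\RR^N}e^{\ii(x-y)\cdot\xi}\sigma(t,y,\xi)\,d\xi
  =s^{j-N}\check\sigma\Big(y,\frac{x-y}{s}\Big),
\end{equation}
where $\check\sigma(y,\cdot)$ is the inverse Fourier transform of
$\sigma(1,y,\cdot)$. The term \eqref{eq.term} contributes
$\kappa(y)(-\ii\pa_w)^\beta G(y;w)$ to $\check\sigma(y,w)$, so
$\check\sigma\in\cA$. We put $\psi_j:=\check\sigma_j$. In particular,
$\psi_0=G$.

Now fix $n\in\ZZ_+$ and let
\begin{equation*}
  \rho_0:=-M_1\sigma_n-M_2\sigma_{n-1}\in\cH_{n-1},\qquad
  \rho_1:=-M_2\sigma_n\in\cH_n .
\end{equation*}

\begin{lemma}\label{lem.master}
For all $\theta\in\RR$ and $z\in\RR^N$,
\begin{equation}\label{eq.master}
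  \big(\pa_t-(L^{\theta,z})^*\big)
  \Big(e^{-\ii y\cdot\xi}\sum_{j=0}^n\theta^j\sigma_j^{\theta,z}\Big)
  =\theta^{n+1}e^{-\ii y\cdot\xi}(\rho_0+\theta\rho_1)^{\theta,z}.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $(\pa_t-M_0)\sigma_j=M_1\sigma_{j-1}+M_2\sigma_{j-2}$ for
$j\ge0$. When we apply $\pa_t-M_0-\theta M_1-\theta^2M_2$ to
$\sum_{j\le n}\theta^j\sigma_j$, all terms therefore cancel except
$\theta^{n+1}\rho_0+\theta^{n+2}\rho_1$. Now use \eqref{eq.conj}.
\end{proof}

Take $\theta=1$ in \eqref{eq.master}, multiply by
$(2\pi)^{-N}e^{\ii x\cdot\xi}$, and integrate in $\xi$. By
\eqref{eq.scale}, the kernels of the operators
\begin{equation}\label{eq.PR}
  P_t:=\sum_{j=0}^ns^j\Op_s(\psi_j),\qquad
  R_t:=s^{n-1}\Op_s(\check\rho_0)+s^n\Op_s(\check\rho_1)
\end{equation}
satisfy
\begin{equation}\label{eq.param}
  (\pa_t-L^*_y)P_t(x,y)=R_t(x,y),\qquad t>0 .
\end{equation}

\subsection{The Dyson-Taylor terms}

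We next expand \eqref{eq.master} at $\theta=0$.

\begin{theorem}\label{thm.rep}
For every $\ell\in\ZZ_+$ and $z\in\RR^N$, the kernel of $\Lambda^\ell_z$ is
\begin{equation}\label{eq.rep}
  \Lambda^\ell_z(x,y)=\sum_{j+|\nu|=\ell}\frac{(y-z)^\nu}{\nu!}\,
  (\pa^\nu\psi_j)(z,x-y).
\end{equation}
Consequently, formula \eqref{eq.key} holds.
\end{theorem}

\begin{proof}
Take $n\ge\ell$. The Taylor coefficient of $\theta^\ell$ in
$e^{-\ii y\cdot\xi}\sum_{j\le n}\theta^j\sigma_j^{\theta,z}$ is
\begin{equation*}
  h_\ell(t,y,\xi):=e^{-\ii y\cdot\xi}\sum_{j+|\nu|=\ell}
  \frac{(y-z)^\nu}{\nu!}\,(\pa_y^\nu\sigma_j)(t,z,\xi).
\end{equation*}
Comparing the coefficients of $\theta^\ell$ in \eqref{eq.master} gives
\begin{equation*}
  \big(\pa_t-(L^z_0)^*\big)h_\ell=\sum_{j=1}^\ell(L^z_j)^*h_{\ell-j}.
\end{equation*}
Also $h_\ell=0$ at $t=0$ if $\ell\ge1$, since at $t=0$ we have
$\sigma_0=1$ and $\sigma_j=0$ for $j\ge1$. We claim that
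\begin{equation}\label{eq.claim}
  \widehat{\Lambda^\ell_z(t)f}(\xi)=\int_{\RR^N}h_\ell(t,y,\xi)f(y)\,dy,
  \qquad f\in\cS,\quad t\ge0 .
\end{equation}
This is clear for $\ell=0$, as $h_0=e^{-\ii y\cdot\xi}e^{-tq(z,\xi)}$.
For $\ell\ge1$, integration by parts in $y$ gives
\begin{equation*}
  \frac{d}{d\tau}\int h_\ell(\tau,y,\xi)\,e^{(t-\tau)L^z_0}f\,dy
  =\sum_{j=1}^\ell\int h_{\ell-j}(\tau,y,\xi)\,
  L^z_je^{(t-\tau)L^z_0}f\,dy .
\end{equation*}
We integrate over $0\le\tau\le t$. The left side becomes the integral in
\eqref{eq.claim}. By induction and \eqref{eq.Dyson}, the right side
becomes the Fourier transform of $\Lambda^\ell_z(t)f$. This proves the
claim.

Fourier inversion in \eqref{eq.claim} at $t=1$ gives \eqref{eq.rep}. To
obtain \eqref{eq.key}, evaluate \eqref{eq.rep} at the points $z+(x-z)/s$
and $z+(y-z)/s$, multiply by $s^{\ell-N}$, and sum over $\ell\le\mu$.
\end{proof}

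\begin{remark}
Formula \eqref{eq.rep} also gives the form of $\fP^\ell$ stated in
\cite{CCMN}. The operators $\pa_y$, $M_1$, and $M_2$ raise $|\beta|$ in
\eqref{eq.term} by at most $2$, $3$, and $4$, respectively. Hence
$|\beta|\le3j$ in $\sigma_j$, and $(\pa^\nu\psi_j)(z,w)/G(z;w)$ is a
polynomial in $w$ of degree at most $3j+2|\nu|$. Writing
$y-z=(x-z)-(x-y)$, we find
\begin{equation*}
  \fP^\ell(z,x,y)=\sum_{|\alpha|\le\ell,\ |\beta|\le3\ell}
  a_{\alpha,\beta}(z)(x-z)^\alpha(x-y)^\beta,
  \qquad a_{\alpha,\beta}\in\CIb .
\end{equation*}
\end{remark}

\section{Error estimates}\label{sec.EE}

We split the error as $(P_t-\cG^{[\mu,z]}_t)+(e^{tL}-P_t)$. The first
part is explicit and determines the order of the error. For the second
part a crude bound is enough, because $n$ is at our disposal.

\subsection{Precise estimates}

This is the only step in which the dependence of $z$ on $x$ and $y$
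matters.

\begin{proposition}\label{prop.precise}
If $z$ is admissible, $n\ge\mu$, and $m,k\in\ZZ_+$, then
\begin{equation*}
  \|P_t-\cG^{[\mu,z]}_t\|_{W^{m,p}_a\to W^{m+k,p}_a}\le Cs^{\mu+1-k}.
\end{equation*}
\end{proposition}

\begin{proof}
Since $z(y,y)=y$, we have $y-z(x,y)=B(x,y)(x-y)$, where
\begin{equation*}
  B(x,y):=-\int_0^1(D_xz)(y+\tau(x-y),y)\,d\tau
\end{equation*}
is a matrix with entries in $\CIb(\RR^{2N})$. For $j\le\mu$, put
$d:=\mu+1-j$ and, with $z=z(x,y)$ and $B=B(x,y)$,
\begin{equation*}
  \phi_j(x,y,w):=\sum_{|\nu|=d}\frac{d}{\nu!}\,(Bw)^\nu
  \int_0^1(1-\tau)^{d-1}(\pa^\nu\psi_j)\big(z+\tau(y-z),w\big)\,d\tau .
\end{equation*}
The derivatives of positive order of $(x,y)\mapsto z+\tau(y-z)$ are
bounded, uniformly in $\tau\in[0,1]$. Hence $\phi_j\in\cA$. At
$w=(x-y)/s$ we have $y-z=sBw$, so Taylor's formula reads
\begin{equation*}
  \psi_j(y,w)-\sum_{|\nu|\le\mu-j}\frac{(y-z)^\nu}{\nu!}\,
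  (\pa^\nu\psi_j)(z,w)=s^{\mu+1-j}\phi_j(x,y,w).
\end{equation*}
Subtracting \eqref{eq.key} from \eqref{eq.P}, we obtain
\begin{equation*}
  P_t-\cG^{[\mu,z]}_t=s^{\mu+1}\sum_{j=0}^\mu\Op_s(\phi_j)
  +\sum_{j=\mu+1}^ns^j\Op_s(\psi_j).
\end{equation*}
The result follows from Lemma \ref{lem.map}(i).
\end{proof}

\subsection{Rough estimates}

We now compare the parametrix with an exact solution.

\begin{proposition}\label{prop.rough}
Let $r\in\ZZ_+$ and $n\ge r+1$. Every solution $u$ of \eqref{eq.IVP}
satisfies
\begin{equation*}
  \|u(t)-P_tf\|_{W^{r,p}_a}\le Cs^{n+1-r}\|f\|_{L^p_a},\qquad 0<t\le T .
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq.PR} and Lemma \ref{lem.map}, the operators $P_t$ are
uniformly bounded on $L^p_a$ and tend strongly to the identity as
$t\to0$. Moreover,
\begin{equation}\label{eq.Rbound}
  \|R_t\|_{L^p_a\to W^{r,p}_a}\le Ct^{(n-1-r)/2}\le C .
\end{equation}
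Fix $x$ and $0<\epsilon<t$. We apply \eqref{eq.Green} with
$t'=t-\epsilon$ and $\varphi(\tau,y)=P_{t-\tau}(x,y)$. By
\eqref{eq.param}, it gives
\begin{equation*}
  P_\epsilon u(t-\epsilon)-P_tf
  =-\int_0^{t-\epsilon}R_{t-\tau}u(\tau)\,d\tau
\end{equation*}
at the point $x$. Letting $\epsilon\to0$, we obtain in $L^p_a$
\begin{equation}\label{eq.Volterra}
  u(t)-P_tf=-\int_0^tR_{t-\tau}u(\tau)\,d\tau .
\end{equation}
In particular,
$\|u(t)\|_{L^p_a}\le C\|f\|_{L^p_a}+C\int_0^t\|u(\tau)\|_{L^p_a}\,d\tau$.
Gronwall's inequality then gives $\|u(t)\|_{L^p_a}\le C\|f\|_{L^p_a}$ on
$[0,T]$. By \eqref{eq.Rbound} and Minkowski's inequality, the
$W^{r,p}_a$ norm of the right side of \eqref{eq.Volterra} is at most
\begin{equation*}
  C\|f\|_{L^p_a}\int_0^t(t-\tau)^{(n-1-r)/2}\,d\tau
  \le Ct^{(n+1-r)/2}\|f\|_{L^p_a}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
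Suppose first that $m\in\ZZ_+$. Choose $r=m+k$ and $n=\mu+r+1$.
Propositions \ref{prop.precise} and \ref{prop.rough} give
\begin{equation*}
  \|e^{tL}f-\cG^{[\mu,z]}_tf\|_{W^{m+k,p}_a}
  \le C\big(s^{\mu+1-k}+s^{\mu+2}\big)\|f\|_{W^{m,p}_a}.
\end{equation*}
Dividing by $s^{\mu+1}$ and using $s\le T^{1/2}$, we obtain
\eqref{eq.main}.

For noninteger $m$, we use the complex interpolation formula
$[W^{j,p},W^{j+1,p}]_\eta=W^{j+\eta,p}$, valid for $j\in\ZZ_+$,
$0<\eta<1$, and $1<p<\infty$ \cite[Theorems 6.2.3 and 6.4.5]{BL}. By the
integer case, the operators
$t^{k/2}e^{a\jap{x}}\cE^{[\mu,z]}_te^{-a\jap{x}}$ map $W^{j,p}$ to
$W^{j+k,p}$ for each $j\in\ZZ_+$, with norms bounded uniformly in $t$.
Interpolation between consecutive values of $j$ completes the proof.
\end{proof}

\begin{remark}
The weight entered only through the bounds on the derivatives of
$\jap{x}$. The constant in \eqref{eq.main} is therefore uniform when $a$
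ranges over a bounded set and $\jap{x}$ is replaced with $\jap{x-x_0}$,
$x_0\in\RR^N$. For integer $m$, the proof also applies without change to
solutions of \eqref{eq.IVP} with $p=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} {\sc J. Bergh, J. L\"ofstr\"om}, {\em Interpolation spaces.
An introduction}, Grundlehren Math. Wiss. 223, Springer-Verlag, Berlin,
1976.

\bibitem{BGV} {\sc N. Berline, E. Getzler, M. Vergne}, {\em Heat kernels
and Dirac operators}, Grundlehren Math. Wiss. 298, Springer-Verlag,
Berlin, 1992.

\bibitem{CMN} {\sc W. Cheng, A. L. Mazzucato, V. Nistor}, {\em
Approximate solutions to second-order parabolic equations: evolution
systems and discretization}, arXiv:2111.00593 (2021).

\bibitem{CCMN} {\sc R. Constantinescu, N. Costanzino, A. L. Mazzucato,
V. Nistor}, {\em Approximate solutions to second order parabolic
equations I: analytic estimates}, J. Math. Phys. {\bf 51} (2010), 103502;
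arXiv:0910.1562.

\bibitem{Greiner} {\sc P. Greiner}, {\em An asymptotic expansion for the
heat equation}, Arch. Rational Mech. Anal. {\bf 41} (1971), 163--218.

\bibitem{Levi} {\sc E. E. Levi}, {\em Sulle equazioni lineari totalmente
ellittiche alle derivate parziali}, Rend. Circ. Mat. Palermo {\bf 24}
(1907), 275--317.

\bibitem{LPP} {\sc M. Lorig, S. Pagliarani, A. Pascucci}, {\em Analytical
expansions for parabolic equations}, SIAM J. Appl. Math. {\bf 75} (2015),
468--491; arXiv:1312.3314.

\bibitem{Melrose} {\sc R. B. Melrose}, {\em The Atiyah-Patodi-Singer
index theorem}, Research Notes in Mathematics 4, A K Peters, Wellesley,
MA, 1993.

\bibitem{MP} {\sc S. Minakshisundaram, \AA. Pleijel}, {\em Some
properties of the eigenfunctions of the Laplace-operator on Riemannian
manifolds}, Canadian J. Math. {\bf 1} (1949), 242--256.

\bibitem{Taylor} {\sc M. E. Taylor}, {\em Partial differential equations
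II. Qualitative studies of linear equations}, Applied Mathematical
Sciences 116, Springer-Verlag, New York, 1996.

\end{thebibliography}

\end{document}
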